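\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbA}{\mathbb{A}}
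\newcommand{\cont}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\scat}{{}^{*}\mathbf{Cat}}
\newcommand{\ClinCat}{{}^{*}_{\C}\mathbf{Cat}}
\newcommand{\preCcat}{C^{*}_{\mathrm{pre}}\mathbf{Cat}}
\newcommand{\Ccat}{C^{*}\mathbf{Cat}}

\title{Presentability of categories of $*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke left open whether his model categories of (marked) pre-$C^{*}$-categories are cofibrantly generated or locally presentable. We show that each of these properties is equivalent to the existence of an $\omega_{1}$-strongly compact cardinal. If there is no such cardinal, then no cofibrantly generated model category presents the same $\infty$-category. For all eight of Bunke's model categories of $*$-categories, and for their $\infty$-categories, we determine the exact rank of presentability.
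\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cofibrant generation and local presentability}

A $*$-category is a small category with a contravariant involution which is the identity on objects. If it is $\C$-linear with an anti-linear involution, then every morphism has a maximal norm in $[0,\infty]$, the supremum of its norms in all representations in $C^{*}$-algebras. Following \cite{Bun19} we distinguish four categories:
\begin{enumerate}
\item $\scat_{1}$, the category of all $*$-categories.
\item $\ClinCat_{1}$, the category of $\C$-linear $*$-categories.
\item $\preCcat_{1}$, its full subcategory of pre-$C^{*}$-categories, defined by finiteness of the maximal norm. Non-zero morphisms of norm zero are allowed.
\item $\Ccat_{1}$, the full subcategory of $C^{*}$-categories, in which the maximal norm turns the morphism spaces into Banach spaces.
\end{enumerate}
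Each has a marked version, indicated by a superscript $+$, whose objects carry a wide subgroupoid of unitary morphisms that functors must preserve. This gives the list
\begin{equation}\label{list}
\{\scat_{1},\ClinCat_{1},\preCcat_{1},\Ccat_{1},\scat_{1}^{+},\ClinCat_{1}^{+},\preCcat_{1}^{+},\Ccat_{1}^{+}\}\ .
\end{equation}

Extending work of Dell'Ambrogio \cite{Del} on $\Ccat_{1}$, Bunke \cite[Thm.~9.2]{Bun19} proved that every $\cC$ in this list is a simplicial model category. The weak equivalences are the (marked) unitary equivalences, and the cofibrations are the functors which are injective on objects. We write $\ell:\cC\to\cC_{\infty}$ for the $\infty$-categorical localization at the weak equivalences, and use the same notation for other model categories.

For six members of \eqref{list} Bunke also proved cofibrant generation and local presentability. For $\preCcat_{1}$ and $\preCcat_{1}^{+}$ he left both questions open \cite[Sec.~1.1, Rem.~4.7, 8.6 and 9.4]{Bun19}. The answer involves the following notion, for which we refer to \cite{BM}.\footnote{We work in von Neumann--Bernays--G\"odel set theory with global choice, a conservative extension of ZFC. If smallness refers to a Grothendieck universe instead, then the cardinals and filters below must be taken in this universe, too. All filters are proper.}

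\begin{ddd}
An uncountable cardinal $\kappa$ is \emph{$\omega_{1}$-strongly compact} if every $\kappa$-complete filter, on any set, is contained in a countably complete ultrafilter.
\end{ddd}

Suppose that $\cC$ is $\preCcat_{1}$ or $\preCcat_{1}^{+}$.

\begin{theorem}\label{main}
The following assertions are equivalent:
\begin{enumerate}
\item\label{m1} There exists an $\omega_{1}$-strongly compact cardinal.
\item\label{m2} The category $\cC$ is locally presentable.
\item\label{m3} The model category $\cC$ is cofibrantly generated.
\item\label{m4} The $\infty$-category $\cC_{\infty}$ is presentable.
\item\label{m5} The category $\cC$ has a generator, i.e., a set of objects $\bT$ such that the functors $\Hom_{\cC}(\bT,-)$ are jointly faithful.
\item\label{m6} There exists a cofibrantly generated model category $\cM$ with $\cM_{\infty}\simeq\cC_{\infty}$.
\item\label{m7} Every functor $\cC^{\op}\to\Set$ which preserves small limits is representable.
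\item\label{m8} Every functor $\cC_{\infty}^{\op}\to\Spc$ which preserves small limits is representable.
\end{enumerate}
\end{theorem}

\begin{remark}\label{measurable}
Strongly compact cardinals are $\omega_{1}$-strongly compact, and so is every cardinal above an $\omega_{1}$-strongly compact one. If $\kappa$ is regular and $\omega_{1}$-strongly compact, then the filter of co-bounded subsets of $\kappa$ extends to a non-principal countably complete ultrafilter. Hence there is a measurable cardinal $\le\kappa$. Measurable cardinals are inaccessible \cite[Ch.~10]{Jech}, so $\kappa>\cont^{+}$, where $\cont:=2^{\aleph_{0}}$. By Scott's theorem \cite[Ch.~17]{Jech} there is no measurable cardinal in the constructible universe.
\end{remark}

\begin{kor}
If $V=L$, then $\preCcat_{1}$ and $\preCcat_{1}^{+}$ are neither cofibrantly generated nor locally presentable. If there is a strongly compact cardinal, then they are combinatorial. In particular, both of Bunke's questions are independent of ZFC, provided that a strongly compact cardinal is consistent.
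\end{kor}

The negative half of Theorem \ref{main} comes from an explicit construction. For every regular $\kappa>\cont$ which is not $\omega_{1}$-strongly compact we find a commutative pre-$C^{*}$-algebra $R_{\kappa}\neq\C$ whose only unital pre-$C^{*}$-subalgebra of cardinality $<\kappa$ is $\C$. It embeds into its $C^{*}$-completion, so the phenomenon is not caused by morphisms of norm zero.

\begin{remark}
The closest precedent, and the model for our use of ultrafilters, lies in abelian group theory. Building on Dugas \cite{Dugas} and Eda--Abe \cite{EA}, Bagaria and Magidor \cite[Cor.~5.4]{BM} proved that $\kappa$ is $\omega_{1}$-strongly compact exactly if every abelian group $A$ with $\Hom(A,\mathbb{Z})=0$ is a sum of such groups of cardinality $<\kappa$; see also \cite{CPT}. Our construction of $R_{\kappa}$ uses the classical relation between countably complete ultrafilters and compactness properties of powers of $\nat$, due to Mycielski and Mr\'owka; see \cite{Lip}.

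Under the much stronger Vop\v{e}nka principle, Assertion \ref{m2} also follows from the general theory of coreflective subcategories \cite[Ch.~6]{AR}. The relation of that principle to cofibrant generation is studied in \cite{Rap,Ros}. Model categories which fail to be cofibrantly generated in ZFC can be found in \cite{CH,Cho}. For Assertion \ref{m6} we adapt an argument of Hovey, see Lemma \ref{hovey}.
\end{remark}

\subsection{The rank of presentability}

We can say precisely for which cardinals presentability holds, and we can do so for the whole list \eqref{list}. An object of a category or an $\infty$-category is $\kappa$-compact if the functor it corepresents preserves $\kappa$-filtered colimits. We call a regular cardinal $\kappa$ \emph{admissible} for $\cC$ if it satisfies the condition in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|}\hline
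$\cC$ & condition on $\kappa$\\\hline
$\scat_{1}^{(+)}$, $\ClinCat_{1}^{(+)}$ & none\\\hline
$\Ccat_{1}^{(+)}$ & uncountable\\\hline
$\preCcat_{1}^{(+)}$ & $\omega_{1}$-strongly compact\\\hline
\end{tabular}
\end{center}

Fix $\cC$ in the list \eqref{list} and an infinite regular cardinal $\kappa$.

\begin{theorem}\label{rank}
The following assertions are equivalent:
\begin{enumerate}
\item\label{r1} The cardinal $\kappa$ is admissible for $\cC$.
\item\label{r2} The category $\cC$ is locally $\kappa$-presentable.
\item\label{r3} The model category $\cC$ is cofibrantly generated by morphisms between $\kappa$-compact objects.
\item\label{r4} The $\infty$-category $\cC_{\infty}$ is $\kappa$-compactly generated.
\end{enumerate}
\end{theorem}

\begin{remark}
The substance of Theorem \ref{rank} is the last row of the table. The first row is routine. The second row is the analogue for $C^{*}$-categories of the known fact that $C^{*}$-algebras form a locally $\aleph_{1}$-presentable category which is not locally finitely presentable \cite{PR,CK}. It lowers the cardinal $\aleph_{2}$ appearing in the proof of \cite[Prop.~8.7]{Bun19} to its optimal value.
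\end{remark}

\subsection{Combinatorial subcategories and orbits}

We finally describe what remains true without large cardinals. Suppose again that $\cC$ is $\preCcat_{1}$ or $\preCcat_{1}^{+}$, and let $\kappa>\cont$ be regular. A category is \emph{$\kappa$-small} if it has fewer than $\kappa$ morphisms. We let $\cC_{[\kappa]}$ be the full subcategory of $\cC$ of those $\bA$ in which every morphism belongs to a $\kappa$-small $\C$-linear $*$-subcategory which is itself a pre-$C^{*}$-category. Clearly $\cC$ is the increasing union of the categories $\cC_{[\kappa]}$.

\begin{theorem}\label{sub}\mbox{}
\begin{enumerate}
\item\label{s1} The subcategory $\cC_{[\kappa]}$ contains all (marked) $C^{*}$-categories and is closed under colimits and weak equivalences.
\item\label{s2} With the structure restricted from $\cC$ it is a simplicial model category. It is locally $\kappa$-presentable and cofibrantly generated by morphisms between $\kappa$-compact objects.
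\item\label{s3} We have $\cC_{[\kappa]}=\cC$ if and only if $\kappa$ is $\omega_{1}$-strongly compact.
\end{enumerate}
\end{theorem}

For lack of combinatoriality, pre-$C^{*}$-categories were excluded from the calculation of homotopy orbits in \cite[Sec.~14]{Bun19}. In Proposition \ref{orbits} we observe that this restriction can be removed in ZFC.

\section{Norms, colimits and mapping spaces}

This section fixes the notation and records the results of \cite{Bun19} on which we rely.

\begin{conv}
A subcategory of a (marked) $\C$-linear $*$-category always means a $\C$-linear $*$-subcategory with the induced marking. Algebras are unital $*$-algebras over $\C$, regarded as categories with one object, and subalgebras contain the unit. In the marked cases only the unit of an algebra is marked, unless we say otherwise. A character is a unital $*$-homomorphism to $\C$.

If $\cC$ is $\preCcat_{1}$ or $\preCcat_{1}^{+}$, then $\cL$ denotes the ambient category $\ClinCat_{1}$ or $\ClinCat_{1}^{+}$, respectively. A full subcategory is closed under weak equivalences if it contains both ends of a weak equivalence as soon as it contains one.
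\end{conv}

A representation of a $\C$-linear $*$-category $\bA$ is a map $\rho$ from its morphisms to a $C^{*}$-algebra which is linear on each morphism space and compatible with composition and involution. Since the maximal norm depends on the ambient category we write it as
$$\|f\|_{\bA}:=\sup_{\rho}\|\rho(f)\|\ .$$

\begin{lem}\label{norms}\mbox{}
\begin{enumerate}
\item\label{n1} For a morphism $\phi:\bA\to\bB$ of $\C$-linear $*$-categories we have $\|\phi(f)\|_{\bB}\le\|f\|_{\bA}$.
\item\label{n2} If $\bA$ is generated by morphisms $f$ with $\|f\|_{\bA}<\infty$, then it is a pre-$C^{*}$-category. This applies if $\bA$ is generated by unitaries and by images of pre-$C^{*}$-categories.
\item\label{n3} For a commutative algebra $A$ we have $\|a\|_{A}=\sup_{\chi}|\chi(a)|$, where $\chi$ runs over the characters and $\sup\emptyset=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{n1} we compose representations with $\phi$. For \ref{n2} we note that the morphisms of finite norm form a subcategory, and that representations send unitaries to partial isometries. For \ref{n3} we apply Gelfand duality to the closure of the image of a representation.
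\end{proof}

We use the following facts for $\cC$ in the list \eqref{list}.
\begin{enumerate}
\item[(F1)] The simplicial model category $\cC$ is complete and cocomplete, and all its objects are cofibrant and fibrant. Outside the two pre-$C^{*}$-cases it is combinatorial \cite[Thm.~8.1, 9.2]{Bun19}.

\item[(F2)] A morphism is a weak equivalence exactly if it is fully faithful, reflects marked morphisms in the marked cases, and reaches every object up to a (marked) unitary. It is a trivial fibration exactly if it is in addition surjective on objects \cite[Lem.~5.3, Cor.~9.9]{Bun19}.

\item[(F3)] The set of objects and the set of (marked) unitaries are corepresented by objects $\Delta^{0}$ and $\bU$. The fibrations are characterized by the right lifting property for the morphism $\Delta^{0}\to\bU$ selecting the source of the universal unitary \cite[Lem.~9.7, Cor.~9.9]{Bun19}.

\item[(F4)] In $\scat_{1}^{(+)}$ and $\ClinCat_{1}^{(+)}$ the set of morphisms is corepresented by an object $\Delta^{1}$. In $\Ccat_{1}^{(+)}$ the set of morphisms of norm $\le1$ is corepresented by an object $\Delta^{1,\mathrm{bd}}$. In these six cases there are generating (trivial) cofibrations whose sources and targets are finite colimits of this object, $\Delta^{0}$ and $\bU$ \cite[Sec.~4 and 11]{Bun19}.

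\item[(F5)] Let $\Fun(\bA,\bB)_{+}$ be the groupoid of morphisms $\bA\to\bB$ and (marked) unitary natural isomorphisms. Its nerve is the simplicial mapping space of $\cC$, and $\cC_{\infty}$ is the coherent nerve of this simplicial category \cite[Sec.~1.1, Def.~6.19, Lem.~14.7]{Bun19}.

\item[(F6)] A colimit in $\ClinCat_{1}^{(+)}$ is generated by the images of the terms of the diagram. The subcategory $\preCcat_{1}^{(+)}$ is coreflective.\footnote{The coreflection is the subcategory generated by all pre-$C^{*}$-subcategories, by Lemma \ref{norms}. Its description by a countable iteration in \cite[Lem.~3.8]{Bun19} was corrected in \cite[Sec.~3]{Bun20}.} Colimits in $\Ccat_{1}^{(+)}$ are completions of colimits in $\preCcat_{1}^{(+)}$, and completion preserves weak equivalences \cite[Sec.~5 and 8]{Bun19}.
\end{enumerate}

In the pre-$C^{*}$-cases, (F5) shows that $\cC_{\infty}\to\cL_{\infty}$ is fully faithful. Moreover $\cC$ is closed under weak equivalences in $\cL$. Indeed, the target of a weak equivalence is generated by the image and by unitaries, and there is always a weak equivalence in the opposite direction.

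\begin{lem}\label{restrict}
Let $\cD$ be a full subcategory of a model category. If $\cD$ is complete, cocomplete and closed under weak equivalences, then the three distinguished classes of morphisms restrict to a model category structure on $\cD$.
\end{lem}
\begin{proof}
In either factorization of a morphism the middle object is weakly equivalent to the source or the target, so it belongs to $\cD$. The remaining axioms pass to any full subcategory.
\end{proof}

We say that a colimit is \emph{formed on underlying sets} if its sets of objects, of morphisms and of marked morphisms are the colimits of the corresponding sets. This holds for filtered colimits in $\scat_{1}^{(+)}$ and $\ClinCat_{1}^{(+)}$, since all operations and axioms are finitary. By (F6) it also holds for filtered colimits in $\preCcat_{1}^{(+)}$.

Let $\kappa>\cont$ be regular. Then fewer than $\kappa$ morphisms generate a $\kappa$-small subcategory. A morphism out of a $\kappa$-small category is given by fewer than $\kappa$ values subject to fewer than $\kappa$ conditions. Hence $\kappa$-small objects are $\kappa$-compact in $\ClinCat_{1}^{(+)}$, and in every full subcategory closed under colimits which contains them.

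\begin{lem}\label{filtered}
For every $\cC$ in the list \eqref{list} the functor $\ell:\cC\to\cC_{\infty}$ preserves colimits indexed by filtered partially ordered sets.
\end{lem}
\begin{proof}
A filtered colimit of weak equivalences is a weak equivalence. If the colimit is formed on underlying sets, this follows from (F2), and the $C^{*}$-cases then follow from (F6). Consequently a filtered diagram and a projectively cofibrant replacement of it have weakly equivalent colimits. In the six combinatorial cases the latter colimit calculates the colimit in $\cC_{\infty}$ \cite[4.2.4.1]{HTT}. The pre-$C^{*}$-cases follow from the case of $\cL$, since $\cC\to\cL$ preserves colimits and the fully faithful functor $\cC_{\infty}\to\cL_{\infty}$ reflects them.
\end{proof}

\section{Small pre-\texorpdfstring{$C^{*}$}{C*}-subcategories}

Throughout this section $\cC$ is $\preCcat_{1}$ or $\preCcat_{1}^{+}$, and $\kappa>\cont$ is regular.

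For $\bA$ in $\cL$ we let $\bA_{[\kappa]}$ be the union of the $\kappa$-small pre-$C^{*}$-subcategories of $\bA$. By Lemma \ref{norms} these subcategories form a $\kappa$-filtered system, and $\bA_{[\kappa]}$ is a pre-$C^{*}$-subcategory containing all objects and all unitaries. The image of a $\kappa$-small pre-$C^{*}$-category generates a $\kappa$-small pre-$C^{*}$-category. So every morphism $\bA\to\bB$ maps $\bA_{[\kappa]}$ to $\bB_{[\kappa]}$, and we obtain an adjunction
\begin{equation}\label{adj}
\mathrm{incl}:\cC_{[\kappa]}\leftrightarrows\cL:(-)_{[\kappa]}\ .
\end{equation}

For a groupoid $G$ the tensor $\bA\otimes G$ has the objects $(a,g)$, and the morphisms from $(a,g)$ to $(a',g')$ form the space $\Hom_{\bA}(a,a')\otimes\C[\Hom_{G}(g,g')]$ \cite[Sec.~6]{Bun19}. We write $\bbI$ for the contractible groupoid with objects $0$ and $1$.

\begin{proof}[Proof of Assertions \ref{s1} and \ref{s2} of Theorem \ref{sub}]
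By \eqref{adj} the subcategory $\cC_{[\kappa]}$ is closed under colimits in $\cL$, and it is complete and cocomplete. It contains every object which is generated by unitaries and by images of objects of $\cC_{[\kappa]}$. It is therefore closed under weak equivalences and under tensors with groupoids.

Let $f:a\to a'$ be a morphism of norm $r$ in a $C^{*}$-category, and put $g:=(r^{2}\id_{a}-f^{*}f)^{1/2}$. The relation $f^{*}f+g^{*}g=r^{2}\id_{a}$ bounds $f$ and $g$ in every representation of the subcategory which they generate. This subcategory is thus a $\kappa$-small pre-$C^{*}$-category. This proves Assertion \ref{s1}.

Lemma \ref{restrict} provides the model category structure. The mapping spaces and tensors are those of $\cL$, and cotensors are obtained by applying $(-)_{[\kappa]}$ to those of $\cL$. The compatibility of mapping spaces with fibrations and cofibrations is inherited. Every object of $\cC_{[\kappa]}$ is a $\kappa$-filtered union of $\kappa$-small pre-$C^{*}$-categories. These are $\kappa$-compact and form a set up to isomorphism, so $\cC_{[\kappa]}$ is locally $\kappa$-presentable.

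By (F3) we can take $\Delta^{0}\to\bU$ as the generating trivial cofibration. Let $I$ be a set of representatives of the cofibrations between $\kappa$-small objects of $\cC$. Assume that $\phi:\bA\to\bB$ in $\cC_{[\kappa]}$ has the right lifting property for $I$. We check the conditions in (F2).
\begin{enumerate}
\item Lifting against $\emptyset\to\Delta^{0}$ shows that $\phi$ is surjective on objects.
\item Let $f:\phi(a)\to\phi(a')$ be given. We choose a $\kappa$-small pre-$C^{*}$-subcategory $\bT$ of $\bB$ containing $f$. The distinct objects $(\phi(a),0)$ and $(\phi(a'),1)$ define the left vertical cofibration in
$$\xymatrix{\Delta^{0}\sqcup\Delta^{0}\ar[rr]^-{(a,a')}\ar[d]&&\bA\ar[d]^{\phi}\\ \bT\otimes\bbI\ar[r]_-{\mathrm{pr}}\ar@{..>}[urr]&\bT\ar[r]&\bB}$$
A lift sends $f\otimes(0\to1)$ to a preimage $a\to a'$ of $f$. So $\phi$ is full.
\item Let $f,g$ be parallel morphisms with $\phi(f)=\phi(g)$. We choose a $\kappa$-small pre-$C^{*}$-subcategory $\bT$ of $\bA$ containing both. Let $\bT'$ be its quotient by the $*$-ideal generated by $f-g$, with the image marking. It is a pre-$C^{*}$-category by Lemma \ref{norms}, and $\phi_{|\bT}$ factors over the cofibration $\bT\to\bT'$. The lifting property shows that $\bT\to\bA$ factors over it, too. Hence $f=g$.
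\item In the marked case, let $\phi(f)$ be marked. Lifting against $\Delta^{0}\sqcup\Delta^{0}\to\bU$ yields a marked morphism parallel to $f$ with the same image. It equals $f$ by faithfulness.
\end{enumerate}
Thus $\phi$ is a trivial fibration, and $I$ is a set of generating cofibrations.
\end{proof}

The large cardinal enters through the next lemma.

\begin{lem}\label{reflect}
Assume that $\kappa$ is $\omega_{1}$-strongly compact. Then every morphism $f$ of a $\C$-linear $*$-category $\bA$ belongs to a $\kappa$-small subcategory $\bB$ with $\|f\|_{\bB}=\|f\|_{\bA}$.
\end{lem}
\begin{proof}
Let $\cS$ be the $\kappa$-filtered set of $\kappa$-small subcategories containing $f$. The function $\bB\mapsto\|f\|_{\bB}$ on $\cS$ is decreasing and bounded below by $\|f\|_{\bA}$. It attains its infimum $r\in[0,\infty]$, because countable subsets of $\cS$ have upper bounds. It remains to show that $\|f\|_{\bA}\ge s$ for every real $s<r$.

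For every $\bB$ in $\cS$ we choose a representation $\rho_{\bB}$ of $\bB$ in a $C^{*}$-algebra $C_{\bB}$ with $\|\rho_{\bB}(f)\|>s$. The sets $\{\bB'\in\cS\mid\bB'\supseteq\bB\}$ generate a $\kappa$-complete filter on $\cS$, which we extend to a countably complete ultrafilter $U$. We form the $C^{*}$-algebra
$$C:=\prod_{\bB\in\cS}^{\mathrm{bd}}C_{\bB}\Big/\big\{(c_{\bB})\ \big|\ \lim\nolimits_{U}\|c_{\bB}\|=0\big\}\ .$$
A family which is defined and bounded on some member of $U$ determines an element of $C$, whose norm is the limit of the norms along $U$.

Let $g$ be any morphism of $\bA$. The set of $\bB$ containing $g$ belongs to $U$. It is the union over $n$ in $\nat$ of the sets $\{\bB\mid g\in\bB,\ \|\rho_{\bB}(g)\|\le n\}$, and by countable completeness one of these belongs to $U$. Hence $(\rho_{\bB}(g))_{\bB}$ determines an element $\rho(g)$ of $C$. Each instance of the defining identities of a representation holds for $U$-almost all $\bB$. So $\rho$ is a representation of $\bA$, and $\|\rho(f)\|\ge s$.
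\end{proof}

\begin{kor}\label{equal}
If $\kappa$ is $\omega_{1}$-strongly compact, then $\cC_{[\kappa]}=\cC$.
\end{kor}
\begin{proof}
Let $\bA$ be in $\cC$ and let $\bB_{0}$ be the subcategory generated by a given morphism. By Lemma \ref{reflect} and the regularity of $\kappa$ there are $\kappa$-small subcategories $\bB_{0}\subseteq\bB_{1}\subseteq\dots$ such that $\|g\|_{\bB_{n+1}}=\|g\|_{\bA}<\infty$ for all $g$ in $\bB_{n}$. Their union is a $\kappa$-small pre-$C^{*}$-category.
\end{proof}

\section{The algebra \texorpdfstring{$R_{\kappa}$}{R}}

Our construction makes elements bounded by adjoining square roots. We first show this mechanism in the simplest case.

\begin{example}
The algebra $A:=\C[t,y]/(y^{2}-(1-t^{2}))$ with selfadjoint generators is a pre-$C^{*}$-algebra, and $\|t\|_{A}=1$. The automorphism $\sigma$ given by $y\mapsto-y$ has the fixed algebra $\C[t]$, in which $t$ has infinite norm.

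It follows, in ZFC, that $\preCcat_{1}^{(+)}$ has no bounded morphism classifier as asked for in \cite[Rem.~4.7]{Bun19}. Indeed, assume that $\bT$ corepresents the morphisms of norm $\le1$, and let $\psi:\bT\to A$ classify $t$. Then $\sigma\circ\psi=\psi$, so $\psi$ factors over $\C[t]$. This contradicts Lemma \ref{norms}.\ref{n1}.
\end{example}

Let $\kappa>\cont$ be a regular cardinal which is not $\omega_{1}$-strongly compact.

\begin{prop}\label{rigid}
There exists a commutative algebra $R_{\kappa}\supsetneq\C$ with the following properties:
\begin{enumerate}
\item\label{g1} We have $0<\|a\|_{R_{\kappa}}<\infty$ for every non-zero $a$ in $R_{\kappa}$.
\item\label{g2} For every $\kappa$-small subalgebra $B$ and every $b$ in $B\setminus\C$ we have $\|b\|_{B}=\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
We choose a $\kappa$-complete filter $F$ on a set $X$ which is not contained in a countably complete ultrafilter. Let $D$ be the set of all functions $X\to\nat$, and let
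$$P:=\C[t_{d}\mid d\in D]$$
be the polynomial algebra on selfadjoint generators. Its set of characters is $\R^{D}$. In $\R^{D}$ we consider the cube $K:=[0,1]^{D}$ and, for every $x$ in $X$, the orthant
$$O_{x}:=\{v\in\R^{D}\mid v_{d}\ge d(x)\text{ for all }d\in D\}\ .$$
Let $Q$ be the set of non-constant real polynomials $q$ in $P$ such that
$$q\ge0\text{ on }K\qquad\text{and}\qquad Y_{q}:=\{x\in X\mid q\ge0\text{ on }O_{x}\}\in F\ .$$
For a subset $Q'$ of $Q$ we define
$$R(Q'):=P[y_{q}\mid q\in Q']/(y_{q}^{2}-q\mid q\in Q')\ ,\qquad Z(Q'):=\{v\in\R^{D}\mid q(v)\ge0\text{ for all }q\in Q'\}\ ,$$
where the $y_{q}$ are commuting selfadjoint generators. We set $R_{\kappa}:=R(Q)$.

For a finite subset $S$ of $Q$ write $y_{S}:=\prod_{q\in S}y_{q}$ and $q_{S}:=\prod_{q\in S}q$. The algebra $R(Q')$ is a tensor product over $P$ of free $P$-modules with bases $\{1,y_{q}\}$. It is therefore free with basis $(y_{S})_{S\subseteq Q'}$. In particular, $P\subseteq R(Q')\subseteq R_{\kappa}$.

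A character of $R(Q')$ consists of a point $v$ in $Z(Q')$ and a real square root of $q(v)$ for every $q$ in $Q'$. Let $a=\sum_{S}a_{S}y_{S}$ be in $R(Q')$, with $a_{S}$ in $P$. If we fix $v$ and average $|\chi(a)|^{2}$ over the signs of the finitely many square roots involved, then the mixed terms cancel. We get
\begin{equation}\label{average}
\sum_{S}|a_{S}(v)|^{2}\,q_{S}(v)\le\|a\|_{R(Q')}^{2}\qquad\text{for all }v\in Z(Q')\ ,
\end{equation}
and all summands on the left are non-negative.

We claim that $Z(Q)=K$. The inclusion $K\subseteq Z(Q)$ holds by definition. Let $v$ be in $\R^{D}\setminus K$, and put $X_{d}:=\{x\in X\mid d(x)\le v_{d}+1\}$.

Suppose that an ultrafilter $U$ contains $F$ and all the sets $X_{d}$. As $U$ is not countably complete, it contains a sequence $(W_{n})_{n\in\nat}$ with empty intersection. For the function $d(x):=\min\{n\mid x\notin W_{n}\}$ and an integer $m\ge|v_{d}|+1$ we have $X_{d}\cap W_{0}\cap\dots\cap W_{m}=\emptyset$, a contradiction. So there is no such ultrafilter. Consequently there are $Y$ in $F$ and a finite subset $E$ of $D$ with
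\begin{equation}\label{empty}
Y\cap\bigcap_{d\in E}X_{d}=\emptyset\ .
\end{equation}
After enlarging $E$ we can assume that it contains some $d_{0}$ with $v_{d_{0}}\notin[0,1]$. We choose $\epsilon$ in $(0,1)$ smaller than the distance from $v_{d_{0}}$ to $[0,1]$ and set
$$q:=\sum_{d\in E}(t_{d}-v_{d})^{2}-\epsilon^{2}\ .$$
Then $q\ge0$ on $K$. If $x$ is in $Y$, then by \eqref{empty} we have $d(x)>v_{d}+1$ for some $d$ in $E$, and hence $q\ge0$ on $O_{x}$. Thus $q$ belongs to $Q$. Since $q(v)<0$, the claim follows.

We now prove \ref{g1}. By the claim and Lemma \ref{norms}.\ref{n3} we have $\|t_{d}\|_{R_{\kappa}}\le1$ and $\|y_{q}\|_{R_{\kappa}}^{2}\le\sup_{K}q<\infty$. So all norms are finite. If $\|a\|_{R_{\kappa}}=0$, then by \eqref{average} every polynomial $a_{S}^{*}a_{S}q_{S}$ vanishes on the cube $K$ and is therefore zero. As $P$ is an integral domain we get $a=0$.

For \ref{g2} we choose a subset $Q'$ of $Q$ of cardinality $<\kappa$ with $B\subseteq R(Q')$. Since $F$ is $\kappa$-complete there is a point $x$ in $\bigcap_{q\in Q'}Y_{q}$, and then $O_{x}\subseteq Z(Q')$. Assume that $b=\sum_{S}b_{S}y_{S}$ in $B$ satisfies $\|b\|_{B}<\infty$. Then $\|b\|_{R(Q')}<\infty$, and by \eqref{average} every polynomial $b_{S}^{*}b_{S}q_{S}$ is bounded on $O_{x}$.

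A non-constant polynomial is unbounded on $O_{x}$. Indeed, its top-degree part is non-zero at some vector with positive entries, and we can follow a ray in this direction. Hence all $b_{S}^{*}b_{S}q_{S}$ are constant. The members of $Q$ have positive degree, so $b_{S}=0$ for $S\neq\emptyset$ and $b_{\emptyset}$ is constant. This means that $b$ belongs to $\C$.
\end{proof}

We let $\iota_{\kappa}:\C\to R_{\kappa}$ be the unit and fix a character $\chi_{\kappa}:R_{\kappa}\to\C$. By (F2) neither is a weak equivalence. Let $\bT$ be a (marked) pre-$C^{*}$-category.

\begin{kor}\label{invisible}
Every unitary of $R_{\kappa}$ is a scalar. If $\bT$ is $\kappa$-small, then $\iota_{\kappa}$ and $\chi_{\kappa}$ induce mutually inverse isomorphisms of groupoids
$$\Fun(\bT,\C)_{+}\cong\Fun(\bT,R_{\kappa})_{+}\ .$$
\end{kor}
\begin{proof}
A unitary, or the image of a morphism $\bT\to R_{\kappa}$, generates a $\kappa$-small pre-$C^{*}$-subalgebra by Lemma \ref{norms}. This subalgebra is $\C$ by Proposition \ref{rigid}.
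\end{proof}

\begin{proof}[Proof of Assertion \ref{s3} of Theorem \ref{sub}]
One direction is Corollary \ref{equal}. If $\kappa$ is not $\omega_{1}$-strongly compact, then $R_{\kappa}$ belongs to $\cC$ but not to $\cC_{[\kappa]}$.
\end{proof}

\section{Compact objects}

The algebra $R_{\kappa}$ shows that a pre-$C^{*}$-category need not be a union of small pre-$C^{*}$-subcategories. So the usual proof that compact objects are small does not apply. We circumvent this by embedding into a category whose maximal norm vanishes.

Suppose that $\cC$ is $\preCcat_{1}$ or $\preCcat_{1}^{+}$. For $\bA$ in $\cL$ we let $\bA[j]$ be obtained by tensoring all morphism spaces with the algebra $\C[j]/(j^{2}+1)$, where $j^{*}=j$. It contains $\bA$, and in the marked case we mark exactly the marked morphisms of $\bA$. For every object $a$ we have
$$(\id_{a}j)^{*}(\id_{a}j)+\id_{a}^{*}\id_{a}=0\ .$$
Hence every representation of $\bA[j]$ is zero, and $\bA[j]$ belongs to $\cC$.

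Let $\kappa>\cont$ be regular and let $\bT$ be in $\cC$.

\begin{prop}\label{compact}\mbox{}
\begin{enumerate}
\item\label{c1} If $\bT$ is $\kappa$-compact in $\cC$, then it is $\kappa$-small.
\item\label{c2} If $\ell(\bT)$ is $\kappa$-compact in $\cC_{\infty}$, then $\bT$ is weakly equivalent to a $\kappa$-small object of $\cC$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bB$ run over all $\kappa$-small subcategories of $\bT$. Then $\bT[j]=\colim_{\bB}\bB[j]$ is a $\kappa$-filtered colimit in $\cC$. In the situation of \ref{c1} the inclusion $\bT\to\bT[j]$ factors over some $\bB[j]$, and this forces $\bT=\bB$.

In the situation of \ref{c2}, Lemma \ref{filtered} and (F5) provide a morphism $\phi:\bT\to\bB[j]$ for some $\bB$, together with (marked) unitaries $u_{a}:a\to\phi(a)$ in $\bT[j]$ which are natural in the object $a$ of $\bT$. Then $\phi$ is faithful, so all morphism spaces of $\bT$ have cardinality $<\kappa$.

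We show that $\bT$ has fewer than $\kappa$ objects up to (marked) unitary isomorphism. In the marked case this is clear, since the $u_{a}$ are marked morphisms of $\bT$. In the unmarked case, substituting $\sqrt{-1}\in\C$ for $j$ defines a functor $\bT[j]\to\bT$. It does not preserve the involution, but it sends $u_{a}$ to an isomorphism $g_{a}:a\to\phi(a)$ in $\bT$. The function
$$a\mapsto(\phi(a),g_{a}g_{a}^{*})$$
takes fewer than $\kappa$ values. If it has the same value at $a$ and $a'$, then the isomorphism $w:=g_{a'}^{-1}g_{a}$ satisfies $ww^{*}=\id_{a'}$ and is therefore unitary.

The full subcategory of $\bT$ on a set of representatives of these classes is thus $\kappa$-small. Its inclusion is a weak equivalence in $\cL$, so it belongs to $\cC$.
\end{proof}

We now treat $C^{*}$-categories. For the rest of this section $\cC$ is $\Ccat_{1}$ or $\Ccat_{1}^{+}$.

\begin{lem}\label{aleph1}
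In $\cC$, $\aleph_{1}$-filtered colimits are formed on underlying sets, and every morphism of such a colimit has a representative of the same norm.
\end{lem}
\begin{proof}
Let $(\bA_{i})$ be an $\aleph_{1}$-filtered diagram and let $\bA$ be its colimit in $\ClinCat_{1}^{(+)}$. For $f$ in $\bA$ we let $|f|$ be the infimum of the norms of its representatives. The transition functors are contractive, and countably many representatives become equal at some stage. So the infimum is attained, and it is attained simultaneously at some stage for any countable set of morphisms.

It follows that $|-|$ is a norm, and that the axioms of a $C^{*}$-category involving finitely many morphisms are inherited from the $\bA_{i}$. A Cauchy sequence $(f_{n})$ has parallel representatives $f_{n,i}$ in some $\bA_{i}$ with $\|f_{n,i}-f_{m,i}\|_{\bA_{i}}=|f_{n}-f_{m}|$ for all $n,m$. Hence it converges. So $\bA$ is a $C^{*}$-category in the classical sense, and $|-|$ is its maximal norm by \cite[Rem.~2.15]{Bun19}. In particular $\bA$ is the colimit in $\cC$.
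\end{proof}

Let $Z$ be the algebra $\C$, where in the marked case we now mark all unitaries.

\begin{lem}\label{aleph0}\mbox{}
\begin{enumerate}
\item If $\bT$ is $\aleph_{0}$-compact in $\cC$, then $\Hom_{\cC}(\bT,-)$ sends $\C\to C([0,1])$ to a bijection.
\item If $\ell(\bT)$ is $\aleph_{0}$-compact in $\cC_{\infty}$, then $\Fun(\bT,-)_{+}$ sends $\emptyset\to Z$ to an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For the first assertion consider $\psi:\bT\to C([0,1])$, and let $\psi_{s}:\bT\to\C$ be its evaluation at $s$. The sequence of restrictions $C([0,1]\cap[s-\frac1n,s+\frac1n])$ has the colimit $\C$. In this colimit $\psi$ and $\psi_{s}$ agree, so they agree at a finite stage. Thus $s\mapsto\psi_{s}$ is locally constant, hence constant.

For the second assertion it suffices to show that a non-empty $\bT$ has no morphism $\chi$ to $Z$. Assume that it has one. The sequence $A_{n}:=C([0,\frac1n])$, with all unitaries marked in the marked case, has the colimit $Z$. Multiplication by the function $s\mapsto e^{\sqrt{-1}s}$ is an automorphism of the object $\bT\xrightarrow{\chi}Z\to A_{1}$ of $\Fun(\bT,A_{1})_{+}$. It becomes the identity in $\Fun(\bT,Z)_{+}$, but in none of the groupoids $\Fun(\bT,A_{n})_{+}$. Since fundamental groups commute with filtered colimits, this contradicts Lemma \ref{filtered} and the compactness of $\ell(\bT)$.
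\end{proof}

\section{Verification of the ranks}

In this section we prove Theorem \ref{rank}. We fix $\cC$ in the list \eqref{list} and a regular cardinal $\kappa$.

\begin{prop}\label{positive}
If $\kappa$ is admissible for $\cC$, then Assertions \ref{r2}, \ref{r3} and \ref{r4} of Theorem \ref{rank} hold.
\end{prop}
\begin{proof}
In all cases $\kappa$-filtered colimits in $\cC$ are formed on underlying sets; for $C^{*}$-categories this is Lemma \ref{aleph1}.

In the pre-$C^{*}$-cases we have $\kappa>\cont$ by Remark \ref{measurable}, and Assertions \ref{r2} and \ref{r3} follow from Theorem \ref{sub}. In the other cases the objects $\Delta^{0}$, $\bU$ and $\Delta^{1}$, or $\Delta^{1,\mathrm{bd}}$ respectively, are $\kappa$-compact. For $\Delta^{1,\mathrm{bd}}$ we use the second part of Lemma \ref{aleph1}. These objects jointly detect isomorphisms, so they form a strong generator. Now \cite[Thm.~1.20]{AR} gives Assertion \ref{r2}, and (F4) gives Assertion \ref{r3}.

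So in all cases $\cC$ is a combinatorial simplicial model category, and $\cC_{\infty}$ is presentable \cite[A.3.7.6]{HTT}. By Assertion \ref{r2} and Lemma \ref{filtered}, every object of $\cC_{\infty}$ is a $\kappa$-filtered colimit of objects $\ell(\bT)$ with $\bT$ being $\kappa$-compact in $\cC$. For Assertion \ref{r4} it remains to show that these objects $\ell(\bT)$ are $\kappa$-compact.

It suffices to test this on diagrams indexed by $\kappa$-filtered partially ordered sets \cite[5.3.1.18]{HTT}, and up to equivalence such a diagram comes from $\cC$ \cite[4.2.4.4]{HTT}. Filtered colimits of simplicial sets are homotopy colimits. By Lemma \ref{filtered} and (F5) we thus only have to check that $\Fun(\bT,-)_{+}$ preserves $\kappa$-filtered colimits.

The set of objects of $\Fun(\bT,\bB)_{+}$ is $\Hom_{\cC}(\bT,\bB)$, and its set of morphisms is $\Hom_{\cC}(\bT,\bB^{\bbI})$. Here $\bB^{\bbI}$ has as objects the (marked) unitaries of $\bB$, and as morphisms the morphisms of $\bB$ between their sources. It is weakly equivalent to $\bB$ and belongs to $\cC$. The construction $\bB\mapsto\bB^{\bbI}$ commutes with filtered colimits formed on underlying sets. Since $\bT$ is $\kappa$-compact, the assertion follows.
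\end{proof}

\begin{prop}\label{negative}
If $\kappa$ is not admissible for $\cC$, then each of Assertions \ref{r2}, \ref{r3} and \ref{r4} of Theorem \ref{rank} fails.
\end{prop}
\begin{proof}
We claim that there are morphisms $\alpha$ and $\beta$ in $\cC$, neither of them a weak equivalence, such that:
\begin{enumerate}
\item[(a)] $\Hom_{\cC}(\bT,\alpha)$ is a bijection for every $\kappa$-compact object $\bT$ of $\cC$.
\item[(b)] $\Map_{\cC_{\infty}}(T,\ell(\beta))$ is an equivalence for every $\kappa$-compact object $T$ of $\cC_{\infty}$.
\end{enumerate}
In the $C^{*}$-cases we have $\kappa=\aleph_{0}$, and the claim is Lemma \ref{aleph0}. In the pre-$C^{*}$-cases the regular cardinal $\lambda:=\max\{\kappa,\cont^{+}\}$ is not $\omega_{1}$-strongly compact, by Remark \ref{measurable}. Since $\kappa$-compact objects are $\lambda$-compact, Proposition \ref{compact} and Corollary \ref{invisible} show that we can take $\alpha=\beta=\iota_{\lambda}$.

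Under Assertion \ref{r2}, Condition (a) would imply that $\alpha$ is an isomorphism. Condition (a) also gives $\alpha$ the right lifting property for all morphisms between $\kappa$-compact objects. So under Assertion \ref{r3} it would be a trivial fibration. Under Assertion \ref{r4}, Condition (b) would imply that $\ell(\beta)$ is an equivalence, i.e., that $\beta$ is a weak equivalence.
\end{proof}

Propositions \ref{positive} and \ref{negative} together prove Theorem \ref{rank}.

\section{Generators and representability}

In order to exclude all cofibrantly generated models at once we need a property of their $\infty$-categories. The following lemma is a relative form of Hovey's theorem on weak generators of pointed model categories \cite[Thm.~7.3.1]{Hov}, and the proof follows his. A related unpointed statement for generating cofibrations with cofibrant domains appears in \cite{Rap}.

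Let $\cM$ be a cofibrantly generated model category and let $Z$ be a cofibrant and fibrant object.

\begin{lem}\label{hovey}
There is a set $\cS$ of objects of $\cM$ such that a morphism $p:X\to\ell(Z)$ in $\cM_{\infty}$ is an equivalence provided that $\Map_{\cM_{\infty}}(\ell(T),p)$ is one for all $T$ in $\cS$.
\end{lem}
\begin{proof}
Let $I$ be a set of generating cofibrations. We let $\cS$ consist of $Z$ and of the push-outs $Z\sqcup_{A}B$ for all $A\to B$ in $I$ and all morphisms $A\to Z$. Assume that $p$ satisfies the hypothesis.

For an object $g:Y\to Z$ of $\cM_{/Z}$ we let $\Gamma(Y)$ be the fibre of $\Map_{\cM_{\infty}}(\ell(Y),p)$ at $\ell(g)$. It is contractible whenever $Y$ belongs to $\cS$. Mapping spaces turn homotopy colimits in the first variable into limits \cite[Thm.~19.4.4]{Hir}, and hence so does $\Gamma$. Every object of $\cM_{\infty}$ is equivalent to $\ell(Y)$ for an $I$-cell complex $Y$, and every morphism $\ell(Y)\to\ell(Z)$ is then homotopic to some $\ell(g)$. By the Yoneda lemma it suffices to show that $\Gamma(Y)$ is contractible for all such $g:Y\to Z$.

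We argue by induction along a cell filtration $(Y_{\alpha})$ of $Y$, starting with the initial object. At a limit ordinal, $Y_{\alpha}$ is the colimit of a continuous chain of cofibrations between cofibrant objects. This is a homotopy colimit, so $\Gamma(Y_{\alpha})$ is a limit of contractible spaces. If $Y_{\alpha+1}=Y_{\alpha}\sqcup_{A}B$, then we form the push-out
$$\xymatrix{Y_{\alpha}\ar[r]\ar[d]_{g}&Y_{\alpha+1}\ar[d]\\ Z\ar[r]&Z\sqcup_{A}B}$$
in $\cM_{/Z}$. Its objects are cofibrant and the upper arrow is a cofibration, so it is a homotopy push-out. Therefore
$$\Gamma(Z\sqcup_{A}B)\simeq\Gamma(Z)\times_{\Gamma(Y_{\alpha})}\Gamma(Y_{\alpha+1})\ .$$
The spaces $\Gamma(Z\sqcup_{A}B)$, $\Gamma(Z)$ and $\Gamma(Y_{\alpha})$ are contractible, and hence so is $\Gamma(Y_{\alpha+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The successor of an $\omega_{1}$-strongly compact cardinal is regular and $\omega_{1}$-strongly compact. So by Theorem \ref{rank}, Assertion \ref{m1} implies \ref{m2}, \ref{m3} and \ref{m4}. The implications $\ref{m2}\Rightarrow\ref{m5}$ and $\ref{m3}\Rightarrow\ref{m6}$ are clear. The implications $\ref{m2}\Rightarrow\ref{m7}$ and $\ref{m4}\Rightarrow\ref{m8}$ are instances of \cite[5.5.2.2]{HTT}.

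We now assume that there is no $\omega_{1}$-strongly compact cardinal, and we must refute each of \ref{m5}, \ref{m6}, \ref{m7} and \ref{m8}. Below $\kappa$ and $\lambda$ range over the regular cardinals $>\cont$. For each $\kappa$ we choose $R_{\kappa}$ and $\chi_{\kappa}$ as in Corollary \ref{invisible}. Note that any set of objects of $\cC$ consists of $\kappa$-small objects for some $\kappa$.

The distinct endomorphisms $\id$ and $\iota_{\kappa}\circ\chi_{\kappa}$ of $R_{\kappa}$ agree after composition with any morphism from a $\kappa$-small object. This refutes \ref{m5}.

The morphism $\ell(\chi_{\kappa}):\ell(R_{\kappa})\to\ell(\C)$ is not an equivalence, but it induces equivalences on the mapping spaces from all $\kappa$-small objects. Its target does not depend on $\kappa$. By Lemma \ref{hovey} this refutes \ref{m6}.

For the last two assertions we put $J_{\kappa}:=\ker(\chi_{\kappa})\neq0$, so that $R_{\kappa}=\C\oplus J_{\kappa}$. We consider the unitalizations
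$$A_{\lambda}:=\C\oplus\bigoplus_{\kappa<\lambda}J_{\kappa}\qquad\text{and their union}\qquad\bbA:=\bigcup_{\lambda}A_{\lambda}\ ,$$
where the sums are algebraic and $J_{\kappa}J_{\kappa'}=0$ for $\kappa\neq\kappa'$. The algebra $\bbA$ is a proper class. We have obvious unital homomorphisms $i_{\kappa}:R_{\kappa}\to\bbA$ and $p_{\kappa}:\bbA\to R_{\kappa}$. Since $A_{\lambda}$ is generated by the images of the $i_{\kappa}$ for $\kappa<\lambda$, it belongs to $\cC$.

Applying the $p_{\kappa}$ we see that every unitary of $\bbA$ is a scalar. If $\bT$ in $\cC$ is $\lambda$-small and $\psi:\bT\to\bbA$ is a morphism, then $p_{\kappa}\circ\psi$ takes scalar values for all $\kappa\ge\lambda$. Hence $\psi$ takes values in $A_{\lambda}$. We conclude that
\begin{equation}\label{local}
H(\bT):=\Fun(\bT,\bbA)_{+}=\Fun(\bT,A_{\lambda})_{+}\qquad\text{for all $\lambda$-small $\bT$ in $\cC$}\ .
\end{equation}
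In particular $H$ takes values in small groupoids. Passing to objects gives a functor $H_{0}:\cC^{\op}\to\Set$. Passing to nerves gives a simplicial functor, and hence by (F5) a functor $H_{\infty}:\cC_{\infty}^{\op}\to\Spc$. On $\lambda$-small objects both are represented by $A_{\lambda}$. A small colimit cocone in $\cC$ or $\cC_{\infty}$ involves only $\lambda$-small objects for some $\lambda$. Therefore $H_{0}$ and $H_{\infty}$ preserve small limits.

Suppose that one of them is represented by an object $\bM$, with universal element $u:\bM\to\bbA$. We choose $\lambda$ such that $\bM$ is $\lambda$-small. By \eqref{local}, $u$ takes values in $A_{\lambda}$. The morphism $i_{\lambda}$ factors over $u$ up to conjugation by a unitary, which is a scalar. This yields $J_{\lambda}\subseteq A_{\lambda}$, which is false. So \ref{m7} and \ref{m8} fail.
\end{proof}

\begin{remark}
The refutation of Assertion \ref{m5} applies to every full subcategory of $\cC$ which contains the algebras $R_{\kappa}$. So without an $\omega_{1}$-strongly compact cardinal one cannot restore local presentability by requiring the maximal norm to be definite, or by restricting to commutative algebras.
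\end{remark}

\section{Infinity-categorical colimits}

No large cardinal is assumed in this section. Suppose that $\cC$ is $\preCcat_{1}$ or $\preCcat_{1}^{+}$. Let $I$ be a small category and $G$ be a group. For $\bA$ in $\cC$ we write $\underline{\bA}:BG\to\cC$ for the constant diagram.

\begin{prop}\label{orbits}\mbox{}
\begin{enumerate}
\item The category $\Fun(I,\cC)$ carries the projective model category structure.
\item If $\bB'\to\bB$ is a cofibrant replacement in this structure, then $\ell\circ\bB$ has the colimit $\ell(\colim_{I}\bB')$ in $\cC_{\infty}$.
\item For every $\bA$ in $\cC$ we have $\colim_{BG}\ell\circ\underline{\bA}\simeq\ell(\bA\otimes BG)$ in $\cC_{\infty}$.
\end{enumerate}
\end{prop}
\begin{proof}
All three assertions hold for the combinatorial model category $\cL$ in place of $\cC$ \cite[Prop.~14.3, Thm.~14.6]{Bun19}. The full subcategory $\Fun(I,\cC)$ of $\Fun(I,\cL)$ is complete, cocomplete and closed under objectwise weak equivalences. By Lemma \ref{restrict} the projective structure restricts to it, and the fibrations and weak equivalences are still the objectwise ones. This proves the first assertion.

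A cofibrant replacement in $\Fun(I,\cC)$ is then also one in $\Fun(I,\cL)$. So the two formulas hold for the colimits taken in $\cL_{\infty}$. The objects $\colim_{I}\bB'$ and $\bA\otimes BG$ belong to $\cC$ by Lemma \ref{norms}. Since $\cC_{\infty}\to\cL_{\infty}$ is fully faithful, they also represent the colimits in $\cC_{\infty}$.
\end{proof}

\end{document}
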